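\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{qst}[thm]{Question}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\te}{\theta}
\newcommand{\ph}{\varphi}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ot}{\mathbin{\overline{\otimes}}}

\title[Amplifications and Kazhdan groups]{Continued fractions and matrix amplifications of von Neumann algebras of Kazhdan groups}
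\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We exhibit linear groups $G$ with Kazhdan's property (T) whose untwisted group von Neumann algebra $L(G)$ is trace-preservingly isomorphic to $M_2(L(G))$. They are products of two Jacobi groups over $\F_2[T]$, with infinite centre and icc central quotient. Thus the question of Connes and Popa, whether such self-similarity is impossible under property (T), has a negative answer for central extensions of icc groups. The icc case itself is not decided here. The proof combines equivariant Morita equivalences of noncommutative tori with continued fractions. We also obtain an approximate version for the corresponding finitely presented groups over $\Z$.
\end{abstract}

\maketitle

\section{Introduction}

The von Neumann algebra $L(G)$ of a countable group $G$ is generated by the unitaries $u_g$ of the left regular representation, and carries the trace $\tau(u_g)=\delta_{g,e}$. For infinite $G$ it is a factor exactly when $G$ is icc, that is, when all nontrivial conjugacy classes are infinite. The fundamental group of a $\mathrm{II}_1$ factor $M$ consists of those $t>0$ for which $M$ is isomorphic to its amplification $M^t$. For an integer $k$ this means $M\cong M_k(M)$.

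Connes (\cite{Co80}) proved that the fundamental group of $L(G)$ is countable if $G$ is an icc group with property (T). Whether it is always trivial is a problem of Connes (\cite[Problem 2, p.~551]{Co94}) and a conjecture of Popa (\cite[p.~9]{Po13}). Triviality was first established for some such groups by Chifan, Das, Houdayer and Khan (\cite{CDHK}). It is now also known for many wreath-like products (\cite{CIOS}) and for lattices over local fields of characteristic zero (\cite{OAIlat}). The counterexamples to Connes' rigidity conjecture in \cite{OAI,Zh} are isomorphisms $L(G)\cong L(H)$ and involve no amplification. Chifan, Drimbe and Ioana (\cite{CDI}) found icc Kazhdan groups for which $L(G)$ embeds in all of its amplifications.

The closest result to ours is due to Suzuki (\cite{Su}), who recently constructed property (T) factors with nontrivial fundamental group. These are group algebras twisted by a $2$-cocycle of prime order, and the corner isomorphisms come from the cocycle. Such a factor is a direct summand of the algebra of a finite central extension, but the untwisted factor is then another summand. To our knowledge, no Kazhdan group with $L(G)\cong M_k(L(G))$ for some $k\ge2$ was known.

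Chifan, Fern\'andez Quero, Osin and Tan (\cite{CFOT}) proposed to study Connes' rigidity for Kazhdan groups with infinite centre; see also \cite{DV}. For these groups $L(G)$ is not a factor, but one can still ask whether $L(G)\cong M_k(L(G))$ is possible. We show that it is, already for arithmetic groups. For a commutative ring $R$ consider the Jacobi group
\begin{equation}\label{eq:jacobi}
G_n(R)=\left\{\begin{pmatrix}1&u&z\\0&g&v\\0&0&1\end{pmatrix} :\ g\in \SL_n(R),\ u^T,v\in R^n,\ z\in R\right\}.
\end{equation}
The main result is the following.

\begin{thm}\label{main}
Let $q$ be a prime power, $n\ge3$ and $G=G_n(\F_q[T])\times G_{n+1}(\F_q[T])$. Then $G$ is a linear group with property (T), its quotient by the centre is icc, and there is a trace-preserving isomorphism
\[
L(G)\cong M_q(L(G)).
\]
More generally, let $B=\bigoplus_{i\in I}M_{q^{d_i}}(\C)$ be a finite or countable direct sum, with a tracial state giving mass $q^{-2e_i}$ to the $i$-th summand, where $d_i,e_i\in\Z_{\ge0}$. Then $L(G)\cong L(G)\ot B$, preserving the traces.
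\end{thm}

For $q=2$ and $n=3$ we get a Kazhdan subgroup $G$ of $\SL_{11}(\F_2[T])$ with $L(G)\cong M_2(L(G))$.

\begin{cor}\label{cor}
(i) For every $k\ge2$ there is a residually finite Kazhdan group $G$, with icc central quotient, such that $L(G)\cong M_k(L(G))$, preserving the traces.

(ii) If $q=p$ is prime in Theorem \ref{main}, then $L(G)\cong L(G\times F)$ for every finite $p$-group $F$. The isomorphism can be chosen trace-preserving if $|F|$ is a square.
\end{cor}

Over the integers the groups are finitely presented lattices in connected Lie groups. Here we can amplify by every positive number up to an arbitrarily small error.

\begin{thm}\label{main:Z}
Let $n,m\ge3$ be distinct, $G=G_n(\Z)\times G_m(\Z)$ and $0<t_1<t_2$. There is a projection $p\in L(G)\ot B(\ell^2)$, whose centre-valued trace takes its values in $(t_1,t_2)$, such that
\[
L(G)\cong p\,\big(L(G)\ot B(\ell^2)\big)\,p .
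\]
In particular $L(G)$ is isomorphic to corners of itself with full central support and arbitrarily small trace.
\end{thm}

Our groups are not icc, so we do not settle the problem of Connes and Popa in the form in which it was posed. Proposition \ref{prp:finite} shows that the results cannot be much improved without doing so: a Kazhdan group with $L(G)\cong M_k(L(G))$ and only finitely many finite conjugacy classes would yield an icc counterexample.

The idea of the proof is as follows. Over a character $\te$ of the centre, the fibre of $L(G_n(R))$ is the crossed product of a noncommutative torus by $\SL_n(R)$. Rieffel's Morita equivalence (\cite{Ri}) between the parameters $\te$ and $\frac{a\te+b}{c\te+d}$ is equivariant. It rescales the fibre by $|c\te+d|^{-n}$ and the measure on the centre by $|c\te+d|^{-2}$. For two Jacobi groups with different $n$ these effects become independent, and continued fractions let us prescribe both. The amplification is thus produced by moving the fibres, and we never need a fibre to have nontrivial fundamental group.

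Notation: $(R,K)$ always denotes either $(\Z,\R)$ or $\big(\F_q[T],\F_q((T^{-1}))\big)$, where $|T|=q$. We put $D=[0,1)$ in the first case and $D=\{x\in K:|x|<1\}$ in the second. This is a fundamental domain for $R$ in $K$, and Haar measure is normalised so that $D$ has measure one. We write $\Delta=|K^\times|$, which is $\R_{>0}$ or $q^{\Z}$. Null sets are ignored.

\section{Basics on amplifications and equivalence relations}\label{sec:basics}

Let $M$ be a finite von Neumann algebra with centre $L^\infty(\Theta,\mu)$ and centre-valued trace $E_Z$. Put $\Tr_Z=E_Z\otimes\Tr$ on $M\ot B(\ell^2)$. Two projections with the same almost everywhere finite value of $\Tr_Z$ are equivalent (\cite[Section V.2]{Ta}). If $\Tr_Z(p)=f$, we may therefore write
\[
M^f=p\,(M\ot B(\ell^2))\,p .
\]
For a constant integer $f=k$ this is $M_k(M)$. The normalised centre-valued trace of a finite algebra is unique, so it is preserved by every isomorphism. The effect of an isomorphism on a scalar trace can hence be read off on the centre.

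Let $\cS$ be a countable nonsingular Borel equivalence relation on a standard $\sigma$-finite measure space $(X,\nu)$. Its von Neumann algebra $L(\cS)\supset L^\infty(X)$ was defined by Feldman and Moore (\cite{FM}). We need these standard facts.
\begin{itemize}
\item A nonsingular isomorphism of relations induces an isomorphism of their algebras, which extends the one on $L^\infty(X)$.
\item For $U\subset X$ we have $1_UL(\cS)1_U=L(\cS|_U)$.
\item If $\cS$ is the orbit relation of an essentially free action of $\Lambda$, then $L(\cS)=L^\infty(X)\rtimes\Lambda$.
\item If $\nu$ is invariant, it extends to a semifinite trace on $L(\cS)$. If $\cS$ is also ergodic, then any two sets of the same finite measure are matched by a Borel bijection with graph in $\cS$.
\end{itemize}

\section{Jacobi groups and their von Neumann algebras}

We denote the matrix in \eqref{eq:jacobi} by $(u,z,g,v)$. Let $Z_n\cong R$ be the central subgroup of all $(0,z,1,0)$.

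\begin{prp}\label{prp:group}
For $n\ge3$ the group $G_n(R)$ has property (T), and $G_n(R)/Z_n$ is icc.
\end{prp}

\begin{proof}
The subgroups $P_1=\{(u,0,g,0)\}$ and $P_2=\{(0,0,g,v)\}$ are both isomorphic to $R^n\rtimes\SL_n(R)$. This is a lattice in $K^n\rtimes\SL_n(K)$, so it has property (T) by \cite[Corollary 1.4.16 and Theorem 1.7.1]{BHV}. The commutator of $(u,0,1,0)$ and $(0,0,1,v)$ is $(0,uv,1,0)$. Hence every element of $G_n(R)$ is a product of at most six elements of $P_1\cup P_2$.

Let a unitary representation of $G_n(R)$ have almost invariant vectors. By \cite[Proposition 1.1.9]{BHV} some unit vector $\xi$ lies within $1/12$ of a $P_1$-invariant vector and within $1/12$ of a $P_2$-invariant vector. Elements of $P_1\cup P_2$ move $\xi$ by at most $1/6$, so all elements of $G_n(R)$ move it by at most $1$. By \cite[Proposition 1.1.5]{BHV} there is a nonzero invariant vector.

The quotient by $Z_n$ is $(R^n\oplus R^n)\rtimes\SL_n(R)$. If $g\ne1$, then $(1-g)R^n$ is infinite, so an element with linear part $g$ has infinitely many conjugates. A nonzero element of $R^n\oplus R^n$ has an infinite orbit under the elementary matrices.
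\end{proof}

From now on fix $n,m\ge 3$ and put
\[
G=G_n(R)\times G_m(R),\qquad \Gamma=\SL_n(R)\times\SL_m(R).
\]
Then $G$ is a linear Kazhdan group with centre $Z=Z_n\times Z_m$, and $G/Z$ is icc. All conjugacy classes outside $Z$ are infinite, so the centre of $L(G)$ is $L(Z)$.

Let $\psi$ be the character $x\mapsto e^{2\pi ix}$ of $\R$, or a nontrivial character of $\F_q$ applied to the coefficient of $T^{-1}$. The pairing $\psi(rx)$ identifies the dual of $R$ with $K/R$, and we identify $K/R$ with $D$. Thus $L(Z)=L^\infty(\Theta,\mu)$, where $\Theta=D\times D$ and $\mu$ is the Haar probability measure.

Put $W=K^n\times K^m$, with Haar measure $\vol$. For $\te=(\te_1,\te_2)\in\Theta$ let
\[
L_\te=(R+R\te_1)^n\times(R+R\te_2)^m\subset W .
\]
This subgroup is $\Gamma$-invariant. We define a countable equivalence relation $\cS$ on $W\times\Theta$ by
\[
(x,\te)\sim(x',\te')\iff \te'=\te\ \text{ and }\ x'\in\Gamma x+L_\te .
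\]
It preserves $\vol\times\mu$. Let $E=D^{n+m}\times\Theta$. For $U\subset W\times\Theta$ we write $U_\te\subset W$ for the fibre over $\te$.

\begin{prp}\label{prp:model}
We have $L(\cS)\cong L(G)\ot B(\ell^2)$, with $1_EL(\cS)1_E=L(G)$ and centre $L^\infty(\Theta)$. For measurable $U\subset W\times\Theta$,
\begin{equation}\label{eq:ctr}
\Tr_Z(1_U)(\te)=\vol(U_\te).
\end{equation}
\end{prp}

\begin{proof}
The group $G_n(R)$ is the semidirect product of the abelian normal subgroup $\{(u,z,1,0)\}$ with $P_2$. The characters of the former are $(u,z)\mapsto\psi(ux+z\te)$ with $(x,\te)\in(K/R)^n\times K/R$. For $h=(0,0,g,v)$ we have
\[
h^{-1}(u,z,1,0)h=(ug,\,z+uv,\,1,\,0),
\]
so the dual action is
\[
h\cdot(x,\te)=(gx+\te v,\ \te).
\]
This is the linear action of $\bar h=\left(\begin{smallmatrix}g&v\\0&1\end{smallmatrix}\right)$ on $(K/R)^{n+1}$. For $h\neq1$ the fixed points form the annihilator of the infinite group $R^{n+1}(\bar h-1)$, which is a null set. Hence the action is essentially free.

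The same holds for $G_m(R)$. The orbit relation of the product action is $\cS|_E$, so $L(G)=L(\cS|_E)$, with the same trace.

Since $R^{n+m}\subset L_\te$, the decomposition $W=D^{n+m}+R^{n+m}$ identifies $\cS$ with the product of $\cS|_E$ and the full relation on the countable set $R^{n+m}$. This gives the tensor decomposition, under which the trace defined by $\vol\times\mu$ is $\tau\otimes\Tr$. For $0\le f\in L^\infty(\Theta)$ the trace of $f1_U$ is $\int f(\te)\vol(U_\te)\,d\mu(\te)$, which proves \eqref{eq:ctr}.
\end{proof}

\section{Equivariant Morita equivalences}

For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\GL_2(R)$ and $\te\in K$ put
\[
\gamma\te=\frac{a\te+b}{c\te+d},\qquad j(\gamma,\te)=c\te+d .
\]
We discard the countably many $\te$ of degree at most two over the fraction field of $R$. Then $j(\gamma,\te)\ne0$, and only scalar matrices fix $\te$. Units of $R$ have absolute value one, so $|j(\gamma,\te)|$ depends only on the pair $(\te,\gamma\te)$. We have
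\begin{gather}
j(\gamma'\gamma,\te)=j(\gamma',\gamma\te)\,j(\gamma,\te),\label{eq:cocycle}\\
|\gamma\te-\gamma\te'|=\frac{|\te-\te'|}{|j(\gamma,\te)|\,|j(\gamma,\te')|},\label{eq:dist}\\
R+R\,\gamma\te=j(\gamma,\te)^{-1}(R+R\te).\label{eq:lattice}
\end{gather}
The last identity holds because $a\te+b$ and $c\te+d$ generate $R+R\te$. By \eqref{eq:dist}, the map $\gamma$ has Jacobian $|j(\gamma,\te)|^{-2}$ for Haar measure.

\begin{dfn}
Let $A,A'\subset\Theta$. A Borel bijection $\ph\colon A\to A'$ is \emph{admissible} if $A$ has a countable Borel partition such that, on each piece,
\[
\ph(\te_1,\te_2)=(\gamma_1\te_1,\gamma_2\te_2)\quad\text{for some }\gamma_1,\gamma_2\in\GL_2(R).
\]
With $r_i=|j(\gamma_i,\te_i)|$ we define the \emph{Jacobian} and the \emph{scale} of $\ph$ by
\begin{equation}\label{eq:rs}
\rho_\ph(\te)=(r_1r_2)^{-2},\qquad s_\ph(\te)=r_1^{-n}r_2^{-m}.
\end{equation}
\end{dfn}

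Admissible maps are nonsingular, and $\mu(\ph(A_0))=\int_{A_0}\rho_\ph\,d\mu$ for $A_0\subset A$. The inverse of $\ph$ is admissible, and \eqref{eq:cocycle} gives $s_{\ph^{-1}}\circ\ph=1/s_\ph$.

\begin{prp}\label{prp:morita}
Let $\ph\colon A\to A'$ be admissible. Put $f=s_\ph\circ\ph^{-1}$ on $A'$ and $f=0$ elsewhere. Then there is an isomorphism
\[
\Psi\colon L(G)1_A\longrightarrow L(G)^f
\]
which acts on the centres by $h\mapsto h\circ\ph^{-1}$.
\end{prp}

\begin{proof}
On each piece of the partition put $j_i=j(\gamma_i,\te_i)$ and
\[
\Phi(x_1,x_2,\te)=\big(j_1^{-1}x_1,\ j_2^{-1}x_2,\ \ph(\te)\big),\qquad x_1\in K^n,\ x_2\in K^m .
\]
This is a Borel bijection $W\times A\to W\times A'$, and it is nonsingular by Fubini's theorem. On the fibre over $\te$ it is linear and commutes with $\Gamma$. By \eqref{eq:lattice} it carries $L_\te$ onto $L_{\ph(\te)}$. So $\Phi$ is an isomorphism between the restrictions of $\cS$ to $W\times A$ and $W\times A'$.

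Let $U=\Phi(D^{n+m}\times A)$. By Proposition \ref{prp:model}, $\Phi$ induces an isomorphism
\[
L(G)1_A=L(\cS|_{D^{n+m}\times A})\longrightarrow L(\cS|_U)=1_UL(\cS)1_U ,
\]
which acts on the centres as claimed. The fibre of $U$ over $\ph(\te)$ is $j_1^{-1}D^n\times j_2^{-1}D^m$, of volume $s_\ph(\te)$. Hence $\Tr_Z(1_U)=f$ by \eqref{eq:ctr}.
\end{proof}

\begin{rmk}
The fibre of $L(G_n(R))$ over $\te$ is the crossed product by $\SL_n(R)$ of the noncommutative torus with commutation factors $\psi(\te uv)$. Algebras of this kind were studied in \cite{NPS}. Fibrewise, Proposition \ref{prp:morita} is Rieffel's Morita equivalence (\cite{Ri}), with $\SL_n(R)$ acting on the Heisenberg module by linear changes of variables. For real noncommutative tori, Heisenberg modules were made equivariant in \cite{ELPW,BCHL} and, by means of metaplectic operators, in \cite{CL}. Dilations commuting with $\SL_n$ are used to rescale invariant measures in \cite{PV}.
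\end{rmk}

\section{An ergodic relation from continued fractions}

Define an equivalence relation $\cT$ on $D\times\Delta$ by
\[
(\te,r)\sim\big(\gamma\te,\ r\,|j(\gamma,\te)|\big)\qquad(\gamma\in\GL_2(R),\ \gamma\te\in D).
\]
It preserves the measure $r^2\,d\te\,d^\times r$, because $\gamma$ has Jacobian $|j|^{-2}$. Here $d^\times r$ is Haar measure on $\Delta$, and we take counting measure when $\Delta=q^\Z$.

Suppose first that $R=\F_q[T]$. We recall the continued fraction expansion, whose metric theory is classical (see \cite{BN}). Each nonzero $\te\in D$ is uniquely of the form
\[
\te=h_a(\xi):=\frac1{a+\xi},\qquad a\in R,\quad \deg a\ge1,\quad \xi\in D .
\]
The map $h_a$ is given by $\left(\begin{smallmatrix}0&1\\1&a\end{smallmatrix}\right)$, and $|j|=|a+\xi|=q^{\deg a}$ on $D$. So $h_a$ multiplies distances and measures in $D$ by $q^{-2\deg a}$.

For a word $w=(a_1,\dots,a_l)$ put $h_w=h_{a_1}\circ\dots\circ h_{a_l}$ and $\deg w=\sum_i\deg a_i$. The cylinders $h_w(D)$ with $w$ of length $l$ partition $D$ up to a countable set, and have diameter at most $q^{-2l}$. These partitions refine one another and generate the Borel $\sigma$-algebra modulo null sets.

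\begin{prp}\label{prp:ergodic}
For both choices of $R$, the relations $\cT$ and $\cT\times\cT$ are ergodic.
\end{prp}

\begin{proof}
By Fubini's theorem it is enough to treat $\cT$.

\textbf{First case:} $R=\F_q[T]$. Let $f$ be a bounded invariant function. Then
\begin{equation}\label{eq:inv}
f(h_w(\xi),q^{-k})=f(\xi,q^{-k-\deg w})
\end{equation}
for all words $w$, all $k\in\Z$ and almost all $\xi$. Put $c_k=\int_Df(\te,q^{-k})\,d\te$. There are $(q-1)q^d$ polynomials $a$ of degree $d$, and for each of them $h_a(D)$ has measure $q^{-2d}$. Hence \eqref{eq:inv} gives
\[
c_k=(q-1)\sum_{d\ge1}q^{-d}c_{k+d}.
\]
We separate the term $d=1$ and apply the same formula to $c_{k+1}$:
\[
c_k=\frac{q-1}{q}\,c_{k+1}+\frac1q\,c_{k+1}=c_{k+1}.
\]
So all $c_k$ equal one number $c$. By \eqref{eq:inv}, the mean of $f(\,\cdot\,,q^{-k})$ over every cylinder is $c$. The martingale convergence theorem gives $f=c$ almost everywhere.

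\textbf{Second case:} $R=\Z$. Let $Y\subset D\times\Delta$ be invariant, and put
\[
\widetilde Y=\{\pm r(\te+k,1)^T : (\te,r)\in Y,\ k\in\Z\}\subset\R^2 .
\]
Since $\gamma\,(\te,1)^T=j(\gamma,\te)\,(\gamma\te,1)^T$, this set is invariant under $\SL_2(\Z)$. That group acts ergodically on $\R^2$ by Moore's theorem (\cite[Section 2.2]{Zi}). So $\widetilde Y$, and hence $Y$, is null or conull.
\end{proof}

\section{Self-similarity over $\F_q[T]$}

In this section $R=\F_q[T]$ and $m=n+1$.

\begin{proof}[Proof of Theorem \ref{main}]
The group-theoretic assertions follow from Proposition \ref{prp:group}. The isomorphism with $M_q(L(G))$ is the special case $B=M_q(\C)$, so we treat a general $B$.

As $\sum_iq^{-2e_i}=1$ and $\mu$ has no atoms, there is a Borel partition $\Theta=\bigsqcup_iA_i$ with $\mu(A_i)=q^{-2e_i}$. Fix $i$ and put
\[
r_1=q^{\,d_i-(n+1)e_i},\qquad r_2=q^{\,ne_i-d_i}.
\]
Then
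\begin{equation}\label{eq:choice}
r_1r_2=q^{-e_i},\qquad r_1^{-n}r_2^{-(n+1)}=q^{d_i}.
\end{equation}
We regard $\cT\times\cT$ as a relation on $\Theta\times\Delta^2$. For its invariant measure, both of the sets
\[
A_i\times\{(1,1)\}\qquad\text{and}\qquad\Theta\times\{(r_1,r_2)\}
\]
have measure $q^{-2e_i}$. By Proposition \ref{prp:ergodic} they are matched by a Borel bijection with graph in $\cT\times\cT$.

The $\Theta$-component of this bijection is an admissible map $\ph_i\colon A_i\to\Theta$ with $|j(\gamma_1,\te_1)|=r_1$ and $|j(\gamma_2,\te_2)|=r_2$ everywhere. By \eqref{eq:rs} and \eqref{eq:choice},
\[
\rho_{\ph_i}=q^{2e_i},\qquad s_{\ph_i}=q^{d_i}.
\]
Proposition \ref{prp:morita} now gives an isomorphism
\[
\Psi_i\colon L(G)1_{A_i}\longrightarrow L(G)\otimes M_{q^{d_i}}(\C).
\]
It preserves the normalised centre-valued traces. So for $x\in L(G)1_{A_i}$, with $\tr$ the normalised matrix trace,
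\[
(\tau\otimes\tr)(\Psi_i(x))=\int_\Theta E_Z(x)\circ\ph_i^{-1}\,d\mu=\int_{A_i}E_Z(x)\,\rho_{\ph_i}\,d\mu=q^{2e_i}\tau(x).
\]
Therefore $\bigoplus_i\Psi_i$ is a trace-preserving isomorphism of $L(G)$ onto $L(G)\ot B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) For each prime $p$ dividing $k$ take the group of Theorem \ref{main} with $q=p$, and form the direct product. It has property (T) and icc central quotient. It is residually finite, as one sees from congruence quotients. Its algebra is the tensor product of the algebras of the factors, and the factor belonging to $p$ absorbs $M_{p^d}(\C)$ for every $d$.

(ii) The algebra $L(F)$ is a direct sum of matrix algebras whose sizes $l$ are powers of $p$, with masses $l^2/|F|$. If $|F|$ is a square, Theorem \ref{main} applies to $B=L(F)$.

For general $F$, take $p^2-1$ copies of each number $p^{-2e}$ with $e\ge1$. This is a countably infinite family of allowed masses with sum one. So Theorem \ref{main} applies, for suitable traces, to $\ell^\infty(\N)$ and to $\ell^\infty(\N)\otimes L(F)$. Hence
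\[
L(G)\otimes L(F)\cong L(G)\ot\ell^\infty(\N)\otimes L(F)\cong L(G).\qedhere
\]
\end{proof}

\begin{exa}
For $B=M_q(\C)$ the map on the centre can be written down. Given $(\te_1,\te_2)$, let $N\ge0$ be the least integer such that
\[
\te_1=h_{w_1}(\xi_1),\quad \te_2=h_{w_2}(\xi_2),\qquad \deg w_1=N,\quad\deg w_2=N+1
\]
for some words $w_1,w_2$. The degrees of the partial quotients are independent geometric variables. So each positive integer is the degree of an initial word independently with probability $1-1/q$, and $N$ is finite almost surely. Exchange the two words:
\[
\ph(\te_1,\te_2)=\big(h_{w_2}(\xi_1),\,h_{w_1}(\xi_2)\big).
\]
The same rule with the roles of the coordinates reversed is inverse to $\ph$. Here $r_1=q$ and $r_2=q^{-1}$, so $\rho_\ph=1$ and $s_\ph=q$.
\end{exa}

\begin{rmk}
The isomorphism $L(G)\cong M_q(L(G))$ has no counterpart for $\C[G]$ or for the full C*-algebra. These algebras have a one-dimensional representation, and the matrix algebras over them do not.

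The use of two Jacobi groups is essential for our method. For $G_n(R)$ alone one has $s_\ph=\rho_\ph^{n/2}$, and a bijection of a probability space can have constant Jacobian only if the constant is one.
\end{rmk}

\section{The integral case and the role of the centre}

Now let $R=\Z$ and $n\ne m$. The functions $|j(\gamma,\cdot)|$ are no longer locally constant, so we prescribe the scale only approximately.

\begin{proof}[Proof of Theorem \ref{main:Z}]
We divide the argument into two parts.

\textbf{First part.} We claim that for every nonempty open interval $J\subset\R_{>0}$ there is an admissible map, defined on all of $\Theta$, whose scale takes values in $J$. Since $n\ne m$, the open set
\[
O=\{(r_1,r_2)\in\Delta^2 : r_1^{-n}r_2^{-m}\in J,\ (r_1r_2)^{-2}<1/2\}
\]
is nonempty. Choose nonempty open sets $V,V'\subset\Delta^2$ with $V'V^{-1}\subset O$.

Consider admissible maps with non-null domain, scale in $J$ and Jacobian less than $1/2$. Take a maximal family of these with pairwise disjoint domains and pairwise disjoint ranges. The family is countable, and its union $\ph$ is admissible. The range of $\ph$ has measure at most $1/2$, so the complement $A'$ of the range is not null.

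Suppose that the complement $A$ of the domain is not null. By Proposition \ref{prp:ergodic}, some pair $(\gamma_1,\gamma_2)$ carries a non-null subset of $A\times V$ into $A'\times V'$. Hence it maps a non-null subset of $A$ into $A'$, with
\[
\big(|j(\gamma_1,\te_1)|,\,|j(\gamma_2,\te_2)|\big)\in V'V^{-1}\subset O
\]
on that subset. This contradicts maximality and proves the claim.

\textbf{Second part.} By the claim there are admissible injections $\ph,\chi\colon\Theta\to\Theta$ with scales in $(t_1,t_2)$ and in $(t_2^{-1},t_1^{-1})$, respectively. After removing a null set saturated under the countably many pairs $(\gamma_1,\gamma_2)$, both are defined everywhere.

The Schr\"oder--Bernstein construction yields a Borel bijection $\omega$ of $\Theta$ which agrees with $\ph$ on one Borel set and with $\chi^{-1}$ on its complement. So $\omega$ is admissible and $s_\omega$ takes values in $(t_1,t_2)$. Proposition \ref{prp:morita} gives $L(G)\cong L(G)^f$ with $f=s_\omega\circ\omega^{-1}$. If $t_2\le1$, the corresponding projection is equivalent to a projection in $L(G)$, which proves the last assertion.
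\end{proof}

We finally explain why an infinite centre, or something close to it, has to be expected.

\begin{prp}\label{prp:finite}
Let $H$ be an infinite Kazhdan group in which the union $H_0$ of the finite conjugacy classes is finite. If $L(H)\cong M_k(L(H))$ for some $k\ge2$, then $H/H_0$ is an icc Kazhdan group and $L(H/H_0)$ has nontrivial fundamental group.
\end{prp}

\begin{proof}
The set $H_0$ is a finite normal subgroup. An element with finitely many conjugates modulo $H_0$ has finitely many conjugates, so $H/H_0$ is icc.

The centre of $L(H)$ lies in $L(H_0)$. Thus $L(H)=N_1\oplus\dots\oplus N_l$ for finitely many factors $N_i$, one of which is $L(H/H_0)$. The given isomorphism yields a permutation $\sigma$ with $N_i\cong M_k(N_{\sigma(i)})$ for all $i$. If $\sigma$ has order $d$, then $N_i\cong M_{k^d}(N_i)$ for all $i$.
\end{proof}

\begin{qst}
The following problems are left open.
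\begin{itemize}
\item Is there an icc Kazhdan group $G$ with $L(G)\cong M_k(L(G))$ for some $k\ge2$? Our isomorphisms act nontrivially on $\Theta$, and we do not know how to make them compatible with an ergodic group action on that space.
\item For the groups of Theorem \ref{main}, are the powers of $q$ the only constants $t$ with $L(G)\cong L(G)^t$?
\item For the groups of Theorem \ref{main:Z}, can $L(G)\cong L(G)^t$ hold for a constant $t\ne1$?
\end{itemize}
\end{qst}

\end{document}
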